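\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\dB}{\partial_B^{sw}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\WOT}{\overset{\mathrm{WOT}}{\to}}
\newcommand{\SOT}{\overset{\mathrm{SOT}}{\to}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\setlist[enumerate]{label=(\roman*),itemsep=0em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{eg}[theorem]{Example}
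\newtheorem{remark}[theorem]{Remark}

\title{Penalty approximations of the obstacle problem recover the whole Bouligand subdifferential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the set of all limits of derivatives of penalised obstacle problems. For every convergent penalty method with convex Lipschitz penalty terms, this set equals the strong-weak Bouligand subdifferential, and each of its elements is attained in the strong operator topology. The obstacle and the source term are arbitrary, and the operator may be nonsymmetric and nonlocal. Every element can also be selected by small smooth perturbations of the source term, whose sharp size we find for the Laplacian with bounded data. For smooth nonconvex penalties in dimension at least three, we give a necessary and sufficient condition for all limits to be Bouligand derivatives.
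\end{abstract}

\section{Introduction}
Let $V:=H^1_0(\Omega)$ and $K:=\{v\in V: v\le\psi\text{ q.e.}\}$, where q.e.\ stands for quasi-everywhere. Penalty methods replace the obstacle problem
\begin{equation}\label{eq:VI}
u\in K:\quad \dual{Au-f}{u-v}\le0\qquad\forall v\in K
\end{equation}
by a semilinear equation
\begin{equation}\label{eq:pde}
Au_\rho+\lambda_\rho(\cdot,u_\rho)=f_\rho .
\end{equation}
The model case is $A=-\Delta$ and $\lambda_\rho(x,r)=(r-\psi(x))^+/\rho$. We write $S,S_\rho\colon V^*\to V$ for the two solution maps. If $\lambda_\rho$ is smooth in its second argument, then
\[
S_\rho'(f_\rho)=\big(A+\lambda_\rho'(\cdot,u_\rho)\big)^{-1}.
\]
This paper is about the limits of these operators as $\rho\to0$, in the following two senses.

\begin{defn}
For $L_k,L\in\mathcal L(V^*,V)$, we write $L_k\WOT L$ if $L_kd\wto Ld$ for all $d\in V^*$, and $L_k\SOT L$ if $L_kd\to Ld$ for all $d\in V^*$.
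\end{defn}

We call a point of G\^ateaux differentiability a \emph{G\^ateaux point}. The strong-weak Bouligand subdifferential of $S$ at $f$ is
\[
\dB S(f):=\{L:\ S'(f_k)\WOT L\text{ for some G\^ateaux points $f_k\to f$ of $S$}\}.
\]
Alphonse and Wachsmuth \cite[Theorem 4.6]{AW} proved that, for G\^ateaux points $f_\rho\to f$ of $S_\rho$, a subsequence of $S_\rho'(f_\rho)$ converges in the weak operator topology to \emph{some} element of $\dB S(f)$. They treat a class of convex penalties that are affine for large arguments. Their proof uses the description of $\dB S(f)$ by capacitary measures due to Rauls and Wachsmuth \cite[Theorem 5.6]{RW}, and it requires that $A=-\Delta$ and that $\psi$ and $S(f)$ be continuous.

That theorem does not say which elements of $\dB S(f)$ occur. We show that all of them do, with strong convergence and without passing to a subsequence. We need only the following two assumptions, which are in force throughout.

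\begin{ass}[Standing assumption on the data]\label{ass:data}
The set $\Omega\subset\R^n$, $n\ge2$, is bounded and open. The operator $A\in\mathcal L(V,V^*)$ satisfies, for some $c_A>0$,
\[
\dual{Av}{v}\ge c_A\norm v^2\quad\text{and}\quad\dual{Av^-}{v^+}\le0\qquad\forall v\in V .
\]
The obstacle $\psi\colon\Omega\to[-\infty,\infty]$ is any function for which $K\ne\emptyset$.
\end{ass}

\begin{ass}[Standing assumption on the penalty]\label{ass:pen}
Each $\lambda_\rho\colon\Omega\times\R\to[0,\infty)$ is a Carath\'eodory function with $\lambda_\rho(\cdot,0)\in L^2(\Omega)$. It is nondecreasing and Lipschitz in the second argument, with a constant depending only on $\rho$. The method converges, i.e., $S_\rho(f)\to S(f)$ in $V$ for every $f\in V^*$.
\end{ass}

This class of operators is the one named in \cite[Remark 1.7]{AW}, where it is noted that the proof of the main theorem does not extend to it. The penalties of \cite{AW} satisfy Assumption~\ref{ass:pen} by \cite[Lemma 2.8 and Proposition 2.14]{AW}.

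We speak of the \emph{convex case} if all $\lambda_\rho(x,\cdot)$ are convex, and of the \emph{smooth case} if they are all $C^1$. In the convex case we set
\[
\GG_\rho(f):=\{(A+m)^{-1}: m\in L^\infty(\Omega),\ m(x)\in\partial_r\lambda_\rho(x,S_\rho(f)(x))\text{ a.e.}\}.
\]
This set is never empty, and it equals $\{S'_\rho(f)\}$ at G\^ateaux points. Our main result is as follows.

\begin{theorem}\label{thm:main}
In the convex case, the following holds for every $f\in V^*$.
\begin{enumerate}
\item If $\rho_k\to0$, $f_k\to f$ in $V^*$ and $L_k\in\GG_{\rho_k}(f_k)$, then a subsequence of $\{L_k\}$ converges in the weak operator topology to an element of $\dB S(f)$.
\item For every $L\in\dB S(f)$ there are G\^ateaux points $f_\rho$ of $S_\rho$ such that, as $\rho\to0$,
\[
f_\rho\to f\text{ in }V^*,\qquad S_\rho'(f_\rho)\SOT L,\qquad S_\rho'(f_\rho)^*\SOT L^* .
\]
\item Let $X$ be a separable Banach space that embeds continuously and densely into $V^*$. For every $L\in\dB S(f)$ there are G\^ateaux points $f_\rho\in f+X$ of $S_\rho$ such that, as $\rho\to0$,
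\[
\norm{f_\rho-f}_X\to0,\qquad S_\rho'(f_\rho)\WOT L .
\]
\end{enumerate}
\end{theorem}

Part (ii) has no counterpart for $S$ itself: for $A=-\Delta$, strong limits of the derivatives $S'(f_k)$ are always solution operators of Dirichlet problems on quasi-open sets \cite[Section 4]{RW}. In part (iii) one may take $X=L^2(\Omega)$ or $X=H^j_0(\Omega)$ with any $j$. For the usual penalties, including the four families singled out in \cite{AW}, we can say exactly how large the perturbation has to be.

\begin{theorem}\label{thm:rate}
Let $A=-\Delta$ and $\psi\in H^1(\Omega)$ with $\psi^-\in V$. Suppose that we are in the convex case and that, for some $C_0\ge0$,
\[
\lambda_\rho(x,\psi(x)+r)=0\quad\text{if }r\le-C_0\rho,\qquad
\lambda_\rho(x,\psi(x)+r)\ge \frac r\rho-C_0\quad\forall r\in\R .
\]
Let the space $X$ of Theorem~\ref{thm:main} embed continuously into $L^\infty(\Omega)$, and let $\varepsilon_\rho>0$.
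\begin{enumerate}
\item If $\varepsilon_\rho/\rho\to\infty$ and $f+\Delta\psi$ is bounded above by a constant, then Theorem~\ref{thm:main}\,(iii) holds with $\norm{f_\rho-f}_X\le\varepsilon_\rho$.
\item If $\liminf_{\rho\to0}\varepsilon_\rho/\rho<\infty$, this fails for some $f\in L^\infty(\Omega)$, already on a ball with $\psi=0$ and $\lambda_\rho(x,r)=r^+/\rho$.
\end{enumerate}
\end{theorem}

Without convexity, every Bouligand derivative is still attained, but other limits may appear.

\begin{theorem}\label{thm:nonconvex}
Theorem~\ref{thm:main}\,(ii) also holds in the smooth case. Suppose in addition that $\psi\in H^1(\Omega)$ and $\lambda_\rho(x,r)=\beta_\rho(r-\psi(x))$, and consider the statements:
\begin{enumerate}[label=(\alph*)]
\item for all $f\in V^*$, $\rho_k\to0$ and $f_k\to f$, every cluster point of $S'_{\rho_k}(f_k)$ in the weak operator topology lies in $\dB S(f)$;
\item $\beta_\rho'\to0$ locally uniformly on $(-\infty,0)$, and
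\begin{equation}\label{eq:C2}
\lim_{(\rho,r)\to(0,0)}\frac{\beta_\rho(r)}{1+\beta_\rho'(r)}=0 .
\end{equation}
\end{enumerate}
Then (b) implies (a). If $n\ge3$, the two statements are equivalent.
\end{theorem}

For instance, $\beta_\rho(r)=(1+(r^+/\rho)^2)^{1/4}-1$ satisfies (b), because $\beta_\rho(r)\le2r\beta_\rho'(r)$. The penalty $\beta_\rho(r)=\log(1+(r^+/\rho)^2)$ violates \eqref{eq:C2} along $\rho=re^{-1/r}$. Both define convergent methods by Lemma~\ref{lem:exist}.

\begin{remark}[On sharpness]
The subsequence in Theorem~\ref{thm:main}\,(i) is needed even in the model case with a fixed $f\in C^\infty(\bar\Omega)$, see Example~\ref{eg:osc}. Part (ii) is false for the operator norm, see Remark~\ref{rem:norm}. The equivalence in Theorem~\ref{thm:nonconvex} is false for $n=2$, see Example~\ref{eg:plane}. We do not have an exact criterion in that dimension. We also do not know whether a single family $\{f_\rho\}$ can always satisfy both (ii) and (iii) of Theorem~\ref{thm:main}.
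\end{remark}

The proofs reduce everything to one concave function of $f$. We show that $L\mapsto L^*1$ maps $\dB S(f)$ homeomorphically onto the superdifferential of $f\mapsto\int_\Omega S(f)\dd x$, and then we use convex analysis. Several ingredients have precedents. Describing a relaxed Dirichlet problem by its solution with right-hand side $1$ is an idea of Dal Maso and Garroni \cite{DG}, who treat operators in divergence form; see \cite{BT} for Dirichlet forms. Christof and Wachsmuth \cite{CW} used pointwise concavity of $S$, and the resulting inequality for elements of $\dB S(f)$, to prove Newton differentiability. Conditions like those in Lemma~\ref{lem:W} define the mixed solutions of Bertucci \cite{Be} in optimal stopping. Other borrowed arguments are credited where they are used.

\section{Abstract setup and properties of the solution maps}
\subsection{Setup}
We use the norm $\norm v=\norm{\nabla v}_{L^2(\Omega)}$ on $V$ and the same symbol for the dual norm. Sobolev functions are identified with their quasi-continuous representatives. The adjoint of $L\in\mathcal L(V^*,V)$ is given by $\dual{d}{L^*g}=\dual{g}{Ld}$. Along a sequence $\rho_k\to0$ we write $S_k$ for $S_{\rho_k}$, and similarly for other quantities. We use three standard facts.
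\begin{itemize}\itemsep=0em
\item The map $v\mapsto v^+$ is continuous and weakly sequentially continuous on $V$. Since $\norm{|v|}=\norm v$, the inequality $0\le\gamma'\le\gamma$ in $V^*$ implies $\norm{\gamma'}\le\norm\gamma$.
\item A nonnegative $\gamma\in V^*$ is a Radon measure that vanishes on sets of capacity zero, and $\dual\gamma v=\int v\dd\gamma$ for $v\in V$ \cite[Lemma 2.5]{RW}. As $n\ge2$, it has no atoms.
\item A Lipschitz map from a separable Banach space into $V$ has a dense set of G\^ateaux points \cite[Theorem 6.42]{BL}.
\end{itemize}
Let $T\colon V^*\to V$ be Lipschitz and let $X$ be as in Theorem~\ref{thm:main}. If $T(f+\cdot)|_X$ is G\^ateaux differentiable at $e$, then $f+e$ is a G\^ateaux point of $T$, because $X$ is dense in $V^*$. By the third fact, such points $e$ are dense in $X$.

Assumption~\ref{ass:data} says that $\dual{Ap}{q}\le0$ whenever $\min(p,q)=0$. It is therefore also satisfied by $A^*$, and by $A+m$ for $0\le m\in L^\infty(\Omega)$. It implies
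\begin{equation}\label{eq:T}
\dual{Av}{v^+}\ge c_A\norm{v^+}^2\qquad\forall v\in V .
\end{equation}
Thus $(A+m)^{-1}$ and $(A^*+m)^{-1}$ preserve order. By strong monotonicity, $S$ and $S_\rho$ are well defined and Lipschitz with constant $1/c_A$. In particular, $f_k\to f$ implies $S_k(f_k)\to S(f)$.

The set $K$ is closed, convex and stable under taking maxima. With the normal cone $N_K$, problem \eqref{eq:VI} reads $f-Au\in N_K(u)$.

\begin{lem}\label{lem:K}\leavevmode
\begin{enumerate}
\item Every $\nu\in N_K(u)$ is nonnegative, and $0\le\nu'\le\nu$ implies $\nu'\in N_K(u)$.
\item If $v\in K$ and $Av\le f$, then $v\le S(f)$. In particular, $S$ preserves order.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $u-v\in K$ for all $v\ge0$, so $\nu\ge0$. For $v\in K$ we get $\dual{\nu'}{v-u}\le\dual{\nu}{\max(v,u)-u}\le0$.

(ii) Let $u=S(f)$. Inserting $\max(v,u)$ in \eqref{eq:VI} gives $\dual{A(v-u)}{(v-u)^+}\le0$, and \eqref{eq:T} applies.
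\end{proof}

\subsection{Linearisations}
Let $\RR$ be the closure of $\{(A+m)^{-1}:0\le m\in L^\infty(\Omega)\}$ in the weak operator topology. This set is bounded, hence compact and metrisable. Each $L\in\RR$ preserves order and satisfies $\dual d{Ld}\ge0$ for all $d$.

\begin{defn}
For $T\colon V^*\to V$, set
\[
DT(f):=\{L\in\RR:\ T(g)\le T(f)+L(g-f)\quad\forall g\in V^*\}.
\]
We denote by $\CC$ the class of $(1/c_A)$-Lipschitz maps $T$ with $DT(f)\ne\emptyset$ for all $f$.
\end{defn}

Maps in $\CC$ are pointwise concave and preserve order. If $f$ is a G\^ateaux point of $T\in\CC$ and $L\in DT(f)$, then $T'(f)d\le Ld$ for all $d$. Replacing $d$ by $-d$ shows that $DT(f)=\{T'(f)\}$.

\begin{lem}\label{lem:lin}
Let $u=S_\rho(f)$.
\begin{enumerate}
\item If $m(x):=\lambda_\rho'(x,u(x))$ exists for a.e.\ $x$, then $f$ is a G\^ateaux point of $S_\rho$ and $S_\rho'(f)=(A+m)^{-1}$.
\item In the convex case, $\emptyset\ne\GG_\rho(f)\subset DS_\rho(f)$. In particular, $S_\rho\in\CC$.
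\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $y=(A+m)^{-1}d$. Dominated convergence gives
\[
A(u+ty)+\lambda_\rho(\cdot,u+ty)=f+td+o(t)\quad\text{in }V^*.
\]
Since $S_\rho$ is Lipschitz, $S_\rho(f+td)=u+ty+o(t)$.

(ii) The right derivative is an admissible choice of $m$. For any admissible $m$, convexity gives $(A+m)(S_\rho(g)-u)\le g-f$. Now apply $(A+m)^{-1}$.
\end{proof}

\subsection{Convergence results}
\begin{lem}\label{lem:closed}
Let $T_k\in\CC$ converge pointwise to $T$. If $f_k\to f$ and $L_k\in DT_k(f_k)$, then every cluster point of $\{L_k\}$ in $\RR$ lies in $DT(f)$. In particular, $T\in\CC$.
\end{lem}
\begin{proof}
Pass to the weak limit in $T_k(g)\le T_k(f_k)+L_k(g-f_k)$. Cluster points exist because $\RR$ is compact.
\end{proof}

\begin{lem}\label{lem:exist}\leavevmode
\begin{enumerate}
\item Let $\psi\in H^1(\Omega)$. Let $\beta_\rho$ be nondecreasing and Lipschitz, with $\beta_\rho=0$ on $(-\infty,0]$ and $\beta_\rho(r)\to\infty$ for $r>0$. Then $\beta_\rho(r-\psi(x))$ satisfies Assumption~\ref{ass:pen}.
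\item For every obstacle there is a smooth convex penalty that satisfies Assumption~\ref{ass:pen}. In particular, $S\in\CC$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) For $u_\rho=S_\rho(f)$, $v\in K$ and $\delta>0$ we have
\[
\dual{Au_\rho-f}{u_\rho-v}+\delta\beta_\rho(\delta)\,|\{u_\rho>\psi+\delta\}|\le0 .
\]
So $\{u_\rho\}$ is bounded and each weak cluster point $u$ lies in $K$. Taking $v=u$ shows that the convergence is strong. Passing to the limit for general $v$ then gives $u=S(f)$.

(ii) Let $\{v_j\}$ be dense in $K$ and put $\psi_j:=\max(v_1,\dots,v_j)\in K$. The feasible sets of the obstacles $\psi_j$ increase, and their union is dense in $K$. By the standard stability of variational inequalities, their solution maps converge pointwise to $S$. For each $\psi_j$ we apply (i) with the Huber penalty
\begin{equation}\label{eq:huber}
\beta_\rho(r)=\frac1\rho\int_0^r\min(s^+/\rho,1)\dd s .
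\end{equation}
Pointwise convergence of equi-Lipschitz maps on the separable space $V^*$ is metrisable, so a diagonal choice gives the required penalty. Lemmas~\ref{lem:lin} and~\ref{lem:closed} show that $S\in\CC$.
\end{proof}

From now on, let
\[
\varphi(f):=\int_\Omega S(f)\dd x,\qquad\varphi_\rho(f):=\int_\Omega S_\rho(f)\dd x .
\]
The next lemma does not require convexity.

\begin{lem}\label{lem:limsup}
If $\rho_k\to0$ and $g_k\wto g$ in $V^*$, then $\limsup_k\varphi_k(g_k)\le\varphi(g)$.
\end{lem}
\begin{proof}
The sequences $u_k=S_k(g_k)$ and $\xi_k=g_k-Au_k\ge0$ are bounded. We may assume that $u_k\wto v$, and then $Av\le g$. By Lemma~\ref{lem:K}\,(ii), it suffices to show that $v\in K$.

Let $\bar v$ be the projection of $v$ onto $K$ in $V$, so that $\zeta:=-\Delta(v-\bar v)\in N_K(\bar v)$. For $t>0$, Assumption~\ref{ass:pen} gives $\bar u_k:=S_k(A\bar v+t\zeta)\to\bar v$, and therefore $\lambda_k(\cdot,\bar u_k)\to t\zeta$ in $V^*$. Since $\lambda_k$ is monotone,
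\[
t\norm{v-\bar v}^2=\lim_k\dual{\lambda_k(\cdot,\bar u_k)}{u_k-\bar u_k}
\le\limsup_k\dual{\xi_k}{u_k-\bar v}.
\]
The right-hand side is finite and independent of $t$. Hence $v=\bar v$.
\end{proof}

\section{Characterisation of the limits by a single function}
\subsection{A sign condition and weak convergence}
Since $A$ need not be local, we cannot refer to the theory of relaxed Dirichlet problems to describe $\RR$. The following sign condition will be enough.

\begin{lem}\label{lem:sign}
Let $L\in\RR$, $g\in V^*$ and $z=L^*g$. Then
\[
\dual{g-A^*z}{v}\ge0\qquad\forall v\in V:\ 0\le v\le z^+ .
\]
\end{lem}
\begin{proof}
Put $B(p,q):=-\dual{Ap}q$, which is nonnegative if $\min(p,q)=0$. We first show that
\[
E(y):=\dual{A^*y}{y^+}=\dual{Ay^+}{y^+}+B(y^+,y^-)
\]
is weakly sequentially lower semicontinuous. This is clear for the first term. Let $y_k\wto y$. Then $p_k:=\min(y_k^+,y^+)\wto y^+$ and $q_k:=\min(y_k^-,y^-)\wto y^-$. The three numbers $B(y_k^+-p_k,y_k^-)$, $B(p_k,y_k^--q_k)$ and $B(y^+-p_k,y^--q_k)$ are nonnegative. Hence
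\[
B(y_k^+,y_k^-)\ge B(p_k,q_k)\ge B(p_k,y^-)+B(y^+,q_k)-B(y^+,y^-),
\]
and the right-hand side tends to $B(y^+,y^-)$.

Now let $(A+m_k)^{-1}\WOT L$, so that $z_k:=(A^*+m_k)^{-1}g\wto z$. Set $q:=z^+-v\ge0$ and $v_k:=(z_k-q)^+$. Then $v_k\wto(z-q)^+=v$ and
\[
0\le\int_\Omega m_kz_kv_k\dd x=\dual{g-A^*q}{v_k}-E(z_k-q).
\]
In the limit we obtain $0\le\dual{g-A^*q}v-E(z-q)=\dual{g-A^*z}v$.
\end{proof}

\begin{prop}\label{prop:inj}
The map $L\mapsto L^*1$ is injective on $\RR$. Consequently, it is a homeomorphism of $\RR$ onto a weakly compact subset of $V$.
\end{prop}
\begin{proof}
Let $L\in\RR$, $w=L^*1$ and $\nu=1-A^*w$. For $g\ge0$, the functional $g-A^*L^*g$ is nonnegative, being the weak limit of functions $m_k(A^*+m_k)^{-1}g$. Fix a measurable $g$ with $0\le g\le1$ and let $z=L^*g$. Applying the last observation to $g$ and $1-g$ gives $0\le g-A^*z\le\nu$. Hence $g-A^*z=s\nu$ with a Borel function $0\le s\le1$. We also have $0\le z\le w$.

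For rational $t$, we apply Lemma~\ref{lem:sign} to $\pm(g-t)$ with $v=\theta(z-tw)^\pm$, where $\theta\in C_c^\infty(\Omega)$ and $0\le\theta\le1$. As $\theta$ is arbitrary, we find that, $\nu$-a.e.,
\[
s\ge t\ \text{ on }\{z>tw\},\qquad s\le t\ \text{ on }\{z<tw\}.
\]
It follows that $z=sw$ holds $\nu$-a.e.

Suppose that $L_1,L_2\in\RR$ have the same $w$. With the obvious notation,
\[
\dual{A^*(z_1-z_2)}{z_1-z_2}=-\int_\Omega(s_1-s_2)^2w\dd\nu\le0 .
\]
Thus $L_1^*g=L_2^*g$. The functions $g$ span a dense subspace of $V^*$, so $L_1=L_2$. The second assertion follows from the compactness of $\RR$.
\end{proof}

\subsection{Strong convergence}
The next result plays the role of the corrector theorems in \cite{BT,DG}.

\begin{prop}\label{prop:strong}
Let $L_k=(A+m_k)^{-1}$ with $0\le m_k\in L^\infty(\Omega)$, and let $L\in\RR$. If $L_k^*1\to L^*1$ strongly in $V$, then $L_k\SOT L$ and $L_k^*\SOT L^*$.
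\end{prop}
\begin{proof}
Proposition~\ref{prop:inj} gives $L_k\WOT L$. Put $w_k=L_k^*1$ and $w=L^*1$. The functions $\nu_k:=m_kw_k=1-A^*w_k$ converge strongly in $V^*$. By density, it suffices to consider right-hand sides $g$ with $0\le g\le1$. Let $y_k=L_kg\ge0$ and $y=Lg$.

We claim that $y$ lies in the closure of the convex cone $\{v\in V: v\le tw\text{ for some }t>0\}$. An element $\gamma$ of the polar cone satisfies $\gamma\ge0$ and $\dual\gamma w=0$. Then $L\gamma\ge0$ and $\int_\Omega L\gamma\dd x=0$, so $L\gamma=0$. For all $s\in\R$ this gives
\[
0\le\dual{g+s\gamma}{L(g+s\gamma)}=\dual gy+s\dual\gamma y .
\]
Hence $\dual\gamma y=0$, and the claim follows from the bipolar theorem.

Given $\varepsilon>0$, choose $t>0$ and $\tilde y\le tw$ with $\norm{y-\tilde y}\le\varepsilon$. Since $y_k\wto y$,
\[
c_A\norm{y_k-y}^2\le o(1)+\int_\Omega m_ky_k(y-y_k)^+\dd x .
\]
On $\{y_k\le tw_k\}$ we have $m_ky_k\le t\nu_k$. On the complement we have $y-y_k\le y-\tilde y+t(w-w_k)$. So the integral is at most
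\[
t\dual{\nu_k}{(y-y_k)^+}+\norm{g-Ay_k}\,\big(\varepsilon+t\norm{w-w_k}\big).
\]
Its upper limit is at most $C\varepsilon$, with $C$ independent of $\varepsilon$. Thus $y_k\to y$. The same estimate with $A^*$ applies to $y_k=L_k^*g$ and $y=L^*g$, where we may take $\tilde y=y\le w$.
\end{proof}

\subsection{Complementarity conditions and extreme points}
The function $\varphi$ is concave and Lipschitz. Its superdifferential
\[
W(f):=\{w\in V:\ \varphi(g)\le\varphi(f)+\dual{g-f}w\quad\forall g\in V^*\}
\]
is convex and weakly compact. Clearly $L^*1\in W(f)$ for every $L\in DS(f)$.

\begin{lem}\label{lem:W}
Let $u=S(f)$ and $\xi=f-Au$. Then
\[
W(f)=\{w\in V:\ w\ge0,\ \dual\xi w=0,\ 1-A^*w\in N_K(u)\}.
\]
\end{lem}
\begin{proof}
Put $\nu=1-A^*w$. Writing $g=Au'+\xi'$, we see that $w\in W(f)$ if and only if
\[
\dual\nu{u'-u}\le\dual{\xi'-\xi}w\qquad\forall u'\in K,\ \xi'\in N_K(u').
\]
The three stated conditions imply this inequality, because $\xi'\ge0$. Conversely, the choices $u'=u$ and $\xi'\in\{0,2\xi\}$ give $\dual\xi w=0$. The choice $\xi'=0$ then gives $\nu\in N_K(u)$. Finally, $w\ge0$ because $\varphi$ is nondecreasing.
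\end{proof}

The following proposition is where $n\ge2$ is used. It takes the place of the approximation of capacitary measures by perforated domains \cite{DM}. The last step of its proof follows Lindenstrauss's proof of Lyapunov's convexity theorem \cite{Li}.

\begin{prop}\label{prop:extreme}
The extreme points of $W(f)$ are weakly dense in $W(f)$.
\end{prop}
\begin{proof}
For $w\in W(f)$ and $\nu=1-A^*w$, consider the linear space
\[
H_w:=\{h\in V:\ |h|\le tw\text{ and }-t\nu\le A^*h\le t\nu\text{ for some }t>0\}.
\]
For such $h$ and $t$ we have $w\pm h/t\in W(f)$, by Lemmas~\ref{lem:W} and~\ref{lem:K}\,(i). We claim that $\dim H_w=\infty$ if $w$ is not extreme.

In that case $w\pm h\in W(f)$ for some $h\ne0$. Then $|h|\le w$ and $-\nu\le A^*h\le\nu$, so
\[
0<\dual{A^*h}h\le\dual\nu{|h|}\le\dual\nu w .
\]
The measure $w\nu$ is nonzero and has no atoms, so its support is infinite. Given $N$, we can therefore choose $\theta_1,\dots,\theta_N\in C_c^\infty(\Omega)$ with disjoint supports, $0\le\theta_i\le1$ and $\int\theta_i^2w\dd\nu>0$.

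For $t\ge1$, let $h_i$ solve the obstacle problem
\[
h_i\le tw:\quad\dual{\theta_i\nu-A^*h_i}{v-h_i}\le0\qquad\forall v\in V,\ v\le tw .
\]
Lemma~\ref{lem:K} gives $h_i\ge0$ and $\eta_i:=\theta_i\nu-A^*h_i\ge0$. The choice $v=0$ bounds $h_i$, and hence $\eta_i$, uniformly in $t$. The choice $v=tw$ then gives $\dual{\eta_i}w\le C/t$. Therefore
\[
\dual{A^*h_i}{\theta_jw}=\delta_{ij}\int_\Omega\theta_i^2w\dd\nu+O(1/t),
\]
and $h_1,\dots,h_N$ are linearly independent for large $t$.

To see that $h_i\in H_w$, it remains to prove $A^*h_i\ge-t\nu$. We use the usual argument for the Lewy--Stampacchia inequality, cf.\ \cite{Ro}. Let $\tilde h$ solve
\[
\tilde h\ge h_i:\quad\dual{A^*\tilde h+t\nu}{v-\tilde h}\ge0\qquad\forall v\in V,\ v\ge h_i .
\]
Then $A^*\tilde h\ge-t\nu$. Since $tw\ge h_i$ and $A^*(tw)\ge-t\nu$, Lemma~\ref{lem:K}\,(ii) with reversed signs gives $\tilde h\le tw$. We may thus insert each solution in the other inequality. Adding the results yields
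\[
\dual{A^*(\tilde h-h_i)}{\tilde h-h_i}\le-\dual{(\theta_i+t)\nu}{\tilde h-h_i}\le0 .
\]
So $h_i=\tilde h$, and the claim is proved.

Now let $w_0\in W(f)$ and $d_1,\dots,d_l\in V^*$. By the Krein--Milman theorem, the set
\[
\{w\in W(f):\ \dual{d_j}{w-w_0}=0\text{ for }j=1,\dots,l\}
\]
has an extreme point $w$. No nonzero $h\in H_w$ is annihilated by all the $d_j$, so $\dim H_w\le l$. By the claim, $w$ is extreme in $W(f)$. Thus every weak neighbourhood of $w_0$ contains an extreme point.
\end{proof}

\section{Attainment of the generalised derivatives}
\subsection{Selection by small perturbations}
We use Milman's theorem \cite[Proposition 1.5]{Ph}: if a weakly compact convex set is the closed convex hull of a weakly closed set $Z$, then its extreme points lie in $Z$.

\begin{prop}\label{prop:select}
Let $T_\rho\in\CC$ converge pointwise to $S$, and let $X$ be as in Theorem~\ref{thm:main}. Suppose that $0<\varepsilon_\rho\to0$ and
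\begin{equation}\label{eq:eps}
\int_\Omega\big(T_\rho(f+\varepsilon_\rho d)-S(f+\varepsilon_\rho d)\big)\dd x=o(\varepsilon_\rho)\qquad\forall d\in X .
\end{equation}
Then, for every $w\in W(f)$, there are G\^ateaux points $f_\rho$ of $T_\rho$ with $\norm{f_\rho-f}_X\le\varepsilon_\rho$ and $T_\rho'(f_\rho)^*1\wto w$.
\end{prop}
\begin{proof}
Let $Z_\rho$ be the set of all $T_\rho'(g)^*1$, where $g$ is a G\^ateaux point with $\norm{g-f}_X\le\varepsilon_\rho$. These sets are nonempty. Together with $W(f)$ they lie in a fixed closed ball of $V$, on which we metrise the weak topology. We have to show that the distance from $w$ to $Z_\rho$ tends to zero.

Suppose that this distance stays above a positive number along $\rho_k\to0$. Let $Z$ be the set of all weak cluster points of sequences $z_k\in Z_{\rho_k}$. Then $Z$ is weakly compact, $w\notin Z$, and $Z\subset W(f)$ by Lemma~\ref{lem:closed}.

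Let $\norm d_X<1$. Choose $d_k\to d$ in $X$ such that $\norm{d_k}_X\le1$ and $g_k=f+\varepsilon_kd_k$ is a G\^ateaux point of $T_k$. Put $z_k=T_k'(g_k)^*1$. Since $T_k'(g_k)\in DT_k(g_k)$, the uniform Lipschitz bound and \eqref{eq:eps} give
\[
\dual{d_k}{z_k}\le\int_\Omega\frac{T_k(g_k)-T_k(f)}{\varepsilon_k}\dd x
=\frac{\varphi(f+\varepsilon_kd)-\varphi(f)}{\varepsilon_k}+o(1).
\]
The last quotient is at most $\min_{W(f)}\dual d\cdot$. Hence $\min_Z\dual d\cdot=\min_{W(f)}\dual d\cdot$. By homogeneity and density, this holds for all $d\in V^*$. So $W(f)$ is the closed convex hull of $Z$. Milman's theorem and Proposition~\ref{prop:extreme} give $Z=W(f)$, which contradicts $w\notin Z$.
\end{proof}

\begin{cor}\label{cor:char}
For every $f\in V^*$,
\[
\dB S(f)=DS(f)=\{L\in\RR:\ L^*1\in W(f)\},
\]
and $L\mapsto L^*1$ maps this set onto $W(f)$.
\end{cor}
\begin{proof}
Since $S\in\CC$, Lemma~\ref{lem:closed} shows that the first set is contained in the second. The second is contained in the third. Let $w\in W(f)$. Proposition~\ref{prop:select} with $T_\rho=S$ and $X=V^*$ gives G\^ateaux points $f_\rho\to f$ of $S$ with $S'(f_\rho)^*1\wto w$. By Proposition~\ref{prop:inj}, there is a unique $L\in\RR$ with $L^*1=w$, and $S'(f_\rho)\WOT L$. Thus $L\in\dB S(f)$.
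\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(i) and (iii)]
Part (i) follows from Lemma~\ref{lem:lin}\,(ii), Lemma~\ref{lem:closed} and Corollary~\ref{cor:char}.

For (iii), let $\{d_i\}$ be dense in $X$. Choose $\rho_j\downarrow0$ such that $|\varphi_\rho-\varphi|(f+d_i/j)\le j^{-2}$ whenever $i\le j$ and $\rho\le\rho_j$. Put $\varepsilon_\rho=1/j$ for $\rho_{j+1}<\rho\le\rho_j$. Then \eqref{eq:eps} holds with $T_\rho=S_\rho$ for each $d_i$, and by the uniform Lipschitz bound for each $d\in X$. Now apply Proposition~\ref{prop:select} to $w=L^*1$, followed by Proposition~\ref{prop:inj}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}\,(i)]
After decreasing $\varepsilon_\rho$, we may assume that $\varepsilon_\rho\to0$. To obtain \eqref{eq:eps}, it suffices to prove the classical estimate
\[
-C_0\rho\le S_\rho(g)-S(g)\le(M+C_0)\rho\qquad\text{if }g+\Delta\psi\le M,\ M\ge0 .
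\]
Write $u_\rho=S_\rho(g)$, $u=S(g)$ and $c=M+C_0$. Testing \eqref{eq:pde} with $(u_\rho-\psi-c\rho)^+\in V$ gives $u_\rho\le\psi+c\rho$. With $\xi=g+\Delta u$ we have
\[
-\Delta(u_\rho-u)=\xi-\lambda_\rho(\cdot,u_\rho).
\]
We test this with $v=(u_\rho-u-c\rho)^+$. Since $u+v\in K$, we have $\dual\xi v\le0$, and hence $v=0$. Next we test with $v=(u-u_\rho-C_0\rho)^+$. The penalty vanishes on $\{v>0\}$ and $\xi\ge0$, so again $v=0$.
\end{proof}

\subsection{Attainment in the strong operator topology}
For nonsmooth penalties we must pass from supergradients to gradients. The construction with oscillating signs below is close to the one used in \cite{CCMW} for the equation $-\Delta u+u^+=f$.

\begin{lem}\label{lem:bang}
In the convex case, fix $\rho$ and let $w$ be a supergradient of $\varphi_\rho$ at $f$. Then there are G\^ateaux points $f_j\to f$ of $S_\rho$ with $S_\rho'(f_j)^*1\to w$ strongly in $V$.
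\end{lem}
\begin{proof}
Let $u=S_\rho(f)$, and let $m_-\le m_+$ be the one-sided derivatives of $\lambda_\rho(x,\cdot)$ at $u(x)$. We have $w\ge0$ because $\varphi_\rho$ is nondecreasing. The supergradient inequality at the source term $A(u+tv)+\lambda_\rho(\cdot,u+tv)$ reads
\[
t\dual{1-A^*w}v\le\int_\Omega\big(\lambda_\rho(\cdot,u+tv)-\lambda_\rho(\cdot,u)\big)w\dd x .
\]
Taking $v\ge0$ and $t\to0^\pm$ gives $m_-w\le1-A^*w\le m_+w$. Hence $w=(A^*+m)^{-1}1$, where $m=\vartheta m_++(1-\vartheta)m_-$ with a measurable $0\le\vartheta\le1$.

Choose finite unions $O_j$ of open cubes with $\chi_{O_j}\to\vartheta$ weakly-$*$ in $L^\infty(\Omega)$. The functions
\[
v_j:=(2\chi_{O_j}-1)\operatorname{dist}(\cdot,\partial O_j\cup\partial\Omega)
\]
belong to $V$ and are nonzero a.e. A convex function on $\R$ has at most countably many kinks. So, by Fubini's theorem, for a.e.\ $t>0$ the derivative $\lambda_\rho'(\cdot,u+tv_j)$ exists a.e.\ in $\Omega$. As $t\downarrow0$ through such values, it converges in $L^1(\Omega)$ to $\chi_{O_j}m_++(1-\chi_{O_j})m_-$.

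We can therefore choose $t_j>0$ such that $u_j:=u+t_jv_j\to u$ in $V$ and $m_j:=\lambda_\rho'(\cdot,u_j)\to m$ weakly-$*$. By Lemma~\ref{lem:lin}\,(i), the source terms $f_j:=Au_j+\lambda_\rho(\cdot,u_j)\to f$ are G\^ateaux points, and
\[
S_\rho'(f_j)^*1-w=(A^*+m_j)^{-1}\big((m-m_j)w\big).
\]
This tends to zero, since $(m-m_j)w\wto0$ in $L^2(\Omega)$ and $L^2(\Omega)$ embeds compactly into $V^*$.
\end{proof}

For concave $\varphi_\rho$, the first step of the next proof is a case of Attouch's theorem on the convergence of subdifferentials \cite{At}. We argue directly so as to cover the smooth case too.

\begin{proof}[Proof of Theorem~\ref{thm:main}\,(ii), in the convex and in the smooth case]
Let $w=L^*1\in W(f)$. On the closed unit ball of $V^*$, define
\[
G_\rho(e):=\varphi_\rho(f+e)-\varphi_\rho(f)-\dual ew .
\]
If $\rho_k\to0$ and $e_k\wto e$, then Lemma~\ref{lem:limsup} gives
\[
\limsup_kG_k(e_k)\le\varphi(f+e)-\varphi(f)-\dual ew\le0 .
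\]
By weak compactness of the ball, there are $0<\delta_\rho\to0$ with $\sup G_\rho\le\delta_\rho^2=G_\rho(0)+\delta_\rho^2$. Ekeland's principle \cite{Ek} gives a point $e_\rho$ with $\norm{e_\rho}\le\delta_\rho$ that maximises $G_\rho-\delta_\rho\norm{\cdot-e_\rho}$. For small $\rho$ it lies in the interior of the ball.

In the smooth case, it follows that $\norm{S_\rho'(f+e_\rho)^*1-w}\le\delta_\rho$. In the convex case, the sum rule gives a supergradient of $\varphi_\rho$ at $f+e_\rho$ within distance $\delta_\rho$ of $w$, and we apply Lemma~\ref{lem:bang} to it. In both cases we obtain G\^ateaux points $f_\rho\to f$ with $S_\rho'(f_\rho)^*1\to w$ strongly. Proposition~\ref{prop:strong} completes the proof.
\end{proof}

\begin{remark}\label{rem:norm}
Let $\psi=0$ and $f=0$. Then $0\in W(0)$, so $0\in\dB S(0)$. Each operator $A^{-1}-(A+m)^{-1}=A^{-1}m(A+m)^{-1}$ is compact, while $A^{-1}$ is not. Hence $0$ is not a limit in norm of penalised derivatives.
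\end{remark}

\subsection{Nonconvex penalties}
It remains to compare statements (a) and (b) of Theorem~\ref{thm:nonconvex}. Fix a closed cube $Q\subset\Omega$ and $\zeta\in C_c^\infty(\Omega)$ with $\chi_Q\le\zeta\le1$. For every $r\le0$, a second cut-off function provides $u^r\in K$ with $u^r=\psi+r$ on $\supp\zeta$. Put $u^r_\rho:=S_\rho(Au^r)$. Assumption~\ref{ass:pen} gives $u_\rho^r\to u^r$ in $V$, and hence $\beta_\rho(u_\rho^r-\psi)\to0$ in $V^*$. For $r<0$ we have $|Q\cap\{u_\rho^r-\psi\ge2r\}|\to|Q|$, so testing with $\zeta$ shows that $\beta_\rho(2r)\to0$. That is,
\begin{equation}\label{eq:neg}
\beta_\rho(r)\to0\qquad\forall r<0 .
\end{equation}

\begin{proof}[Proof that (b) implies (a)]
Let $u=S(f)$, $\xi=f-Au$, $u_k=S_k(f_k)$, and
\[
\xi_k=\beta_k(u_k-\psi),\qquad m_k=\beta_k'(u_k-\psi),\qquad w_k=(A^*+m_k)^{-1}1 .
\]
Then $u_k\to u$ and $\xi_k\to\xi$ strongly. Suppose that $S_k'(f_k)\WOT L$. Then $w_k\wto w:=L^*1\ge0$ and $m_kw_k\wto\nu:=1-A^*w\ge0$. By Corollary~\ref{cor:char} and Lemma~\ref{lem:W}, we need to prove that $\nu\in N_K(u)$ and $\dual\xi w=0$.

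Let $\theta\in C_c^\infty(\Omega)$ and $b\in C_c^1((0,\infty))$ be nonnegative. We have $\theta b(\psi-u_k)\to\theta b(\psi-u)$ strongly in $V$. The first condition in (b) gives
\[
\int_\Omega\theta\, b(\psi-u)\dd\nu=\lim_k\int_\Omega\theta\, b(\psi-u_k)\beta_k'(u_k-\psi)w_k\dd x=0 .
\]
So $\nu(\{u<\psi\})=0$, which implies $\nu\in N_K(u)$.

Let $\varepsilon>0$. By \eqref{eq:C2} and \eqref{eq:neg}, there is $\delta>0$ such that $\beta_k\le\varepsilon(1+\beta_k')$ on $(-\infty,\delta]$ for all large $k$. Therefore
\begin{equation}\label{eq:split}
\dual{\xi_k}{\min(\theta,w_k)}\le\varepsilon\int_{\supp\theta}(1+m_k)w_k\dd x
+\frac{\max\theta}\delta\dual{\xi_k}{(u_k-u)^+}.
\end{equation}
The integral is bounded, since $m_kw_k$ is nonnegative and bounded in $V^*$. The last term tends to zero. Letting $k\to\infty$ and then $\varepsilon\to0$ gives $\dual\xi{\min(\theta,w)}=0$. Finally, let $\theta\to w$ in $V$.
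\end{proof}

For the converse we use a periodic array of small balls, as in the construction of Cioranescu and Murat \cite{CM}, but with a different scaling and thin transition layers.

\begin{proof}[Proof that (a) implies (b) for $n\ge3$]
Suppose that $\rho_k\to0$, $s_k\to r\le0$ and $\beta_k(s_k)\to0$. Set $\tilde u_k:=(1-\zeta)u^r_k+\zeta(\psi+s_k)$. Since $0\le\beta_k(\tilde u_k-\psi)\le\beta_k(u_k^r-\psi)+\beta_k(s_k)$, we have
\begin{equation}\label{eq:tilde}
\tilde u_k\to u^r\text{ in }V,\qquad\beta_k(\tilde u_k-\psi)\to0\text{ in }V^*,\qquad\tilde u_k-\psi=s_k\text{ on }Q .
\end{equation}
Fix a nonzero, nonnegative $\theta\in C_c^\infty(\operatorname{int}Q)$.

Assume that the first condition in (b) fails. Then $\beta_k'(s_k)\ge c>0$ for some $\rho_k\to0$ and $s_k\to r<0$. By \eqref{eq:neg} and \eqref{eq:tilde}, $f_k:=A\tilde u_k+\beta_k(\tilde u_k-\psi)\to Au^r$. By (a), a subsequence of $S_k'(f_k)^*1$ converges weakly to some $w\in W(Au^r)$. Since $u^r+t\theta\in K$ for small $t>0$, Lemma~\ref{lem:W} gives
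\[
0\ge\dual{1-A^*w}\theta\ge c\int_\Omega w\theta\dd x .
\]
Thus $\min(w,\theta)=0$. But then $\dual{A^*w}\theta\le0$ and $\dual{1-A^*w}\theta>0$, a contradiction.

Now assume that \eqref{eq:C2} fails. Then there are $c>0$, $\rho_k\to0$ and $r_k\to0$ with
\[
M_k:=\beta_k(r_k)\ge c\,(1+\beta_k'(r_k)).
\]
By \eqref{eq:neg}, we can let $\tau_k\downarrow0$ so slowly that $\beta_k(-\tau_k)\le\tau_k^2$ for large $k$. The mean value theorem gives $s_k\in(-2\tau_k,-\tau_k)$ with $\beta_k'(s_k)\le\tau_k$. So \eqref{eq:tilde} holds with $r=0$. Moreover, $\delta_k:=r_k-s_k\to0$, and $\delta_k>0$ for large $k$ because $M_k\ge c$. We drop the index $k$ from $M$ and $\delta$.

Divide $Q$ into equal cubes $Q_i$ with centres $x_i$ and side length $p$, where
\[
\sqrt\delta/4\le M^{1-2/n}p^2\le\sqrt\delta .
\]
This is possible for large $k$. Write $B_a$ for the ball of radius $a$ about the origin. Put $\kappa:=4^{-n}c|B_1|$ and define $a$ by $M|B_a|=\kappa p^n$. Then $a\le p/4$, and $Ma^2$ is comparable to $\sqrt\delta$. Define $b_k=0$ outside $Q$ and
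\[
b_k(x):=\min\big(\delta,\,(1+\delta-|x-x_i|/a)^+\big)\qquad\text{for }x\in Q_i .
\]
The gradient of $b_k$ has modulus $1/a$ on shells of total volume at most $C\delta/M$, and it vanishes elsewhere. Hence $\norm{b_k}^2\le C\delta/(Ma^2)\to0$ and $u_k:=\tilde u_k+b_k\to u^0$.

We have $\beta_k(u_k-\psi)=\beta_k(\tilde u_k-\psi)+h_k$ with $h_k:=\beta_k(s_k+b_k)-\beta_k(s_k)$. This function satisfies $0\le h_k\le M$. It equals $M-\beta_k(s_k)$ on the balls of radius $a$ and vanishes outside the balls of radius $(1+\delta)a$. Its mean value $\kappa_k$ on $Q_i$ is therefore independent of $i$ and tends to $\kappa$. For $v\in V$, the Sobolev--Poincar\'e inequality in dimension $n\ge3$ gives
\[
\Big|\int_{Q_i}(h_k-\kappa_k)v\dd x\Big|\le C\norm{h_k}_{L^{\frac{2n}{n+2}}(Q_i)}\norm{\nabla v}_{L^2(Q_i)}
\le C(Ma^2p^n)^{1/2}\norm{\nabla v}_{L^2(Q_i)} .
\]
Summing over $i$ shows that $h_k\to\kappa\chi_Q$ in $V^*$. Hence
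\[
f_k:=Au_k+\beta_k(u_k-\psi)\to f:=Au^0+\kappa\chi_Q,\qquad S(f)=u^0 .
\]

Let $m_k=\beta_k'(u_k-\psi)$. Its integral over each ball of radius $a$ is at most $M|B_a|/c$. In polar coordinates, its integral over each shell is at most $Ca^n\int_{s_k}^{r_k}\beta_k'\le Ca^nM$. On the rest of $Q$ we have $m_k\le\tau_k$. Thus $\int_Qm_k\dd x$ is bounded.

Put $z_k:=(A^*+m_k)^{-1}\chi_Q$, so that $0\le z_k\le S_k'(f_k)^*1$. By (a) and Lemma~\ref{lem:W}, every weak cluster point of $S_k'(f_k)^*1$ vanishes on $Q$. Hence
\[
c_A\norm{z_k}^2+\int_\Omega m_kz_k^2\dd x\le\int_Qz_k\dd x\to0 .
\]
The Cauchy--Schwarz inequality now gives
\[
\int_\Omega\theta\dd x=\dual{A^*z_k}\theta+\int_Qm_kz_k\theta\dd x\to0,
\]
which is a contradiction.
\end{proof}

\begin{eg}[Condition \eqref{eq:C2} is not necessary for $n=2$]\label{eg:plane}
Let $n=2$ and $\psi=0$. For small $\rho$, put $\sigma=|\log\rho|^{-1/4}$ and $M=\sigma/\rho$. Modify the penalty \eqref{eq:huber} on $(2\sigma,3\sigma)$ so that it stays $C^1$ and nondecreasing but its derivative has a zero there. Then Assumption~\ref{ass:pen} holds by Lemma~\ref{lem:exist}, and \eqref{eq:C2} fails. We show that (a) holds nevertheless.

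The proof that (b) implies (a) needs only one change. The right-hand side of \eqref{eq:split} acquires the term $3M\max\theta\,|E_k\cap\supp\theta|$, where $E_k=\{2\sigma<u_k<3\sigma\}$. Cover $\supp\theta$ by those squares $Q_i$ of a grid of side length $M^{-1/2}$ that meet it. Their capacities are at most $C/\log M\le C\sigma^4$. Since $\xi_k$ is bounded in $V^*$, we get $\int_{Q_i}\xi_k\dd x\le C\sigma^2$. On $\{u_k>\sigma\}$ we have $\xi_k\ge M/2$, so for large $k$
\[
|Q_i\cap\{u_k>\sigma\}|\le C\sigma^2/M\le|Q_i|/2 .
\]
We apply the Sobolev--Poincar\'e inequality for $W^{1,1}(Q_i)\subset L^2(Q_i)$ to $y=(u_k-\sigma)^+$ and obtain
\[
\sigma^2|E_k\cap Q_i|\le\int_{Q_i}y^2\dd x\le C\Big(\int_{Q_i}|\nabla y|\dd x\Big)^2\le\frac{C\sigma^2}M\int_{Q_i}|\nabla y|^2\dd x .
\]
Summation gives $M|E_k\cap\supp\theta|\le C\norm{u_k^+}^2\to0$, as required.
\end{eg}

\section{Counterexamples for the model penalty}
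In this section $\Omega=B_4$, $A=-\Delta$, $\psi=0$ and $\lambda_\rho(x,r)=r^+/\rho$. We take $f=\Delta\omega+\xi$, where $0\le\omega\in V$, $0\le\xi\le\chi_{B_1}$ and $\omega=0$ on $B_1$. Then $S(f)=-\omega$, and $z_\rho:=S_\rho(f)+\omega$ solves $-\Delta z_\rho+(z_\rho-\omega)^+/\rho=\xi$. Testing with $z_\rho^-$ and $(z_\rho-\rho)^+$ leads to
\begin{equation}\label{eq:z}
0\le z_\rho\le\rho,\qquad-\Delta z_\rho+z_\rho/\rho\ge\xi,\qquad\Delta z_\rho\ge0\text{ in }U:=\Omega\setminus\bar B_1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rate}\,(ii)]
Let $\xi=\chi_{B_1}$. Let $\omega=(|x|-1)^2(2-|x|)^2$ for $1<|x|<2$ and $\omega=0$ otherwise. Then $f\in L^\infty(\Omega)$. The constants $c_i>0$ below depend only on $n$.

We first describe $y_\rho:=z_\rho/\rho$ for small $\rho$. By \eqref{eq:z} and Caccioppoli's inequality, it is bounded in $H^1_{\mathrm{loc}}(U)$. Outside $\bar B_2$ it equals the penalty term $\lambda_\rho(\cdot,S_\rho(f))$, so it tends to $\xi=0$ there in the sense of distributions. If $|x|=1+2\sqrt\rho$, the ball of radius $4\sqrt\rho$ about $x$ contains the ball of radius $\sqrt\rho$ about $(1-\sqrt\rho)x/|x|$, which lies in $B_1$. Rescaling the inequality $y_\rho-\rho\Delta y_\rho\ge\chi_{B_1}$ and using comparison gives $y_\rho(x)\ge c_1$. For $1+2\sqrt\rho<|x|<7/4$ we have $\omega>\rho$, so $y_\rho$ is harmonic there. Hence $y_\rho\ge c_2$ for $5/4\le|x|\le3/2$.

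Let $w\in H_0^1(U)$ solve $-\Delta w=1$ in $U$, and extend it by zero. Then $\nu=1+\Delta w$ is nonnegative and supported in $\bar B_1$, so $w\in W(f)$ by Lemma~\ref{lem:W}. Let $L\in\dB S(f)$ satisfy $L^*1=w$. Suppose that $\rho_k\to0$, $\norm{f_k-f}\le c\rho_k$ and
\[
L_k:=S_k'(f_k)=(-\Delta+m_k)^{-1}\WOT L .
\]
We show that $c\ge c_4$.

For this penalty, $S_k(f_k)=L_kf_k$. Set $q_k:=(L_kf+\omega)/\rho_k$. Lemma~\ref{lem:lin}\,(ii), the Lipschitz bounds and a direct computation give, respectively,
\[
q_k\ge y_k,\qquad\norm{q_k-y_k}\le2c,\qquad(-\Delta+m_k)q_k=(\xi+m_k\omega)/\rho_k\ge0 .
\]
Along a subsequence, $q_k\wto q$ and $y_k\wto y$ in $H^1_{\mathrm{loc}}(U)$. The functions $w_k=L_k1$ satisfy $\norm{w_k}^2\le\int w_k\to\int w=\norm w^2$. Hence $w_k\to w$ in $V$ and $m_kw_k\to\nu$ in $V^*$. For $0\le\theta\in C_c^\infty(U)$, it follows that
\[
0\le\int_U\nabla q_k\cdot\nabla(\theta w_k)\dd x+\dual{m_kw_k}{\theta q_k}\to\int_U\nabla q\cdot\nabla(\theta w)\dd x .
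\]
Since $w$ is smooth and positive in $U$, the function $q$ is superharmonic in $U$. It is nonnegative, and $q\ge c_2$ for $5/4\le|x|\le3/2$. Comparison with a harmonic function gives $q\ge c_3$ for $2<|x|<3$. On this shell $y=0$, while $\norm{q-y}_{L^2(U)}\le Cc$ by Poincar\'e's inequality. Thus $c\ge c_4$.

The maps $S$ and $S_\rho$ are positively homogeneous. So $L\in\dB S(tf)$ for all $t>0$, and at the point $tf$ the bound becomes $c\ge tc_4$. If $\liminf\varepsilon_\rho/\rho<\infty$ and $t$ is large, then $L$ cannot be attained with $\norm{f_\rho-tf}_X\le\varepsilon_\rho$.
\end{proof}

\begin{eg}[No convergence for a fixed smooth source term]\label{eg:osc}
For $0<t\le1$, let
\[
a(t):=\tfrac12+\tfrac14\sin\log\log(e/t),\qquad G(t):=\exp(-t^{-a(t)}).
\]
The function $G$ is increasing and analytic, and it vanishes to infinite order at $0$. Take $\xi\in C_c^\infty(B_1)$ with $\chi_{B_{1/2}}\le\xi\le1$. Let $\omega=0$ on $\bar B_2$ and
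\[
\omega(x)=(4-|x|)\,e^{-1/(|x|-2)}\,G\big(\big||x|-3\big|\big)\qquad\text{for }2<|x|\le4 .
\]
Then $f\in C^\infty(\bar\Omega)$. We show that $S_\rho'(f)$ exists for all $\rho$ and has no limit in the weak operator topology.

By \eqref{eq:z} we have $z_\rho>0$, so $\{S_\rho(f)=0\}\subset\{\omega>0\}$. Since $S_\rho(f)\in H^2(\Omega)$, we have $f=0$ a.e.\ on $\{S_\rho(f)=0\}$. On each of the two shells that form $\{\omega>0\}$, the function $f=\Delta\omega$ is analytic and not identically zero. So $\{S_\rho(f)=0\}$ is a null set. Lemma~\ref{lem:lin}\,(i) gives $S_\rho'(f)=(-\Delta+m_\rho)^{-1}$ with $m_\rho=\chi_{\{z_\rho>\omega\}}/\rho$.

Next, for small $\rho$ we have
\begin{equation}\label{eq:exp}
e^{-C/\sqrt\rho}\le z_\rho\le e^{-c/\sqrt\rho}\qquad\text{on }N:=\{5/2<|x|<7/2\}.
\end{equation}
For the lower bound, let $\kappa=2/\sqrt\rho$. The function $h=\frac\rho2(e^{-\kappa|x|^2}-e^{-16\kappa})\in V$ satisfies $-\Delta h+h/\rho\le\xi$, so $h\le z_\rho$. For the upper bound, note that $\Delta z_\rho=z_\rho/\rho$ for $1<|x|<2$. Let $|x|=3/2$. On the ball of radius $1/2$ about $x$, compare $z_\rho$ with
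\[
x'\mapsto\sum_{i=1}^n\frac{\cosh((x_i'-x_i)/\sqrt\rho)}{\cosh(1/(2\sqrt{n\rho}))}.
\]
This gives the bound at $x$, and subharmonicity extends it to $|x|\ge3/2$.

Write $w_k=S_k'(f)1$ and $N_k=\{||x|-3|<t_k\}$. First choose $t_k\to0$ with $a(t_k)=1/4$, and let $\rho_k=t_k^{2/3}$. Then $G(t_k)=\exp(-\rho_k^{-3/8})$, so \eqref{eq:exp} gives $m_k=0$ on $N\setminus N_k$ for large $k$. Thus $\int_Nm_k\dd x\le Ct_k/\rho_k\to0$. The $w_k$ are uniformly bounded. Every weak cluster point $w\ge0$ therefore solves $-\Delta w=1$ in $N$, and so it is positive on $\partial B_3$.

Now choose $t_k\to0$ with $a(t_k)=3/4$, and let $\rho_k=t_k^{5/4}$. Then $G(t_k)=\exp(-\rho_k^{-3/5})$, so $m_k=1/\rho_k$ on $N_k$ for large $k$. Since $\int_\Omega m_kw_k^2\dd x$ is bounded, the trace inequality gives
\[
\norm{w_k}_{L^2(\partial B_3)}^2\le\frac C{t_k}\int_{N_k}w_k^2\dd x+Ct_k\norm{w_k}^2\le C\Big(\frac{\rho_k}{t_k}+t_k\Big)\to0 .
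\]
Along this sequence every weak cluster point vanishes on $\partial B_3$. Hence $S_\rho'(f)$ does not converge.
\end{eg}

\section{An application to optimal control}
The optimality condition of \cite[Theorem 5.1]{AW}, which goes back to \cite{RW,SW}, now extends to all data satisfying Assumption~\ref{ass:data}. Let $F_{ad}\subset L^2(\Omega)$ be nonempty, closed and convex. Let $J\colon V\times L^2(\Omega)\to\R$ be continuously differentiable. Assume that $J$ is sequentially lower semicontinuous for strong convergence in $V$ and weak convergence in $L^2(\Omega)$.

\begin{cor}
Let $\bar f$ be a local minimiser of $f\mapsto J(S(f),f)$ on $F_{ad}$, and let $\bar y=S(\bar f)$. Then there is $L\in\dB S(\bar f)$ with
\[
0\in L^*J_y(\bar y,\bar f)+J_f(\bar y,\bar f)+N_{F_{ad}}(\bar f).
\]
\end{cor}
\begin{proof}
We follow the argument of \cite{AW}, using the smooth convex penalty from Lemma~\ref{lem:exist}\,(ii). Let $F$ be the intersection of $F_{ad}$ with a closed ball about $\bar f$ on which $\bar f$ is optimal. Let $f_\rho$ minimise $J(S_\rho(f),f)+\frac12\norm{f-\bar f}_{L^2(\Omega)}^2$ over $F$.

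Along a sequence, $f_k\wto\hat f$ in $L^2(\Omega)$, and hence $y_k:=S_k(f_k)\to S(\hat f)$ in $V$. Comparing with the value at $\bar f$ gives
\[
J(S(\hat f),\hat f)+\tfrac12\limsup_k\norm{f_k-\bar f}_{L^2(\Omega)}^2\le J(\bar y,\bar f)\le J(S(\hat f),\hat f).
\]
So $f_k\to\bar f$ in $L^2(\Omega)$. For large $k$ the ball constraint is inactive, and
\[
0\in S_k'(f_k)^*J_y(y_k,f_k)+J_f(y_k,f_k)+f_k-\bar f+N_{F_{ad}}(f_k).
\]
By Theorem~\ref{thm:main}\,(i), we may assume that $S_k'(f_k)\WOT L\in\dB S(\bar f)$. The first term then converges to $L^*J_y(\bar y,\bar f)$ weakly in $V$, and thus strongly in $L^2(\Omega)$. The normal cone has a closed graph, so we can pass to the limit.
\end{proof}

\begin{thebibliography}{99}\itemsep=0em
\bibitem{AW} A.~Alphonse and G.~Wachsmuth, \emph{Subdifferentials and penalty approximations of the obstacle problem}, arXiv:2412.13029.
\bibitem{At} H.~Attouch, \emph{Variational Convergence for Functions and Operators}, Pitman, 1984.
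\bibitem{BL} Y.~Benyamini and J.~Lindenstrauss, \emph{Geometric Nonlinear Functional Analysis, Vol.~1}, American Mathematical Society, 2000.
\bibitem{Be} C.~Bertucci, \emph{Optimal stopping in mean field games, an obstacle problem approach}, J. Math. Pures Appl. 120 (2018), 165--194.
\bibitem{BT} M.~Biroli and N.~A.~Tchou, \emph{Asymptotic behaviour of relaxed Dirichlet problems involving a Dirichlet--Poincar\'e form}, Z. Anal. Anwend. 16 (1997), 281--309.
\bibitem{CCMW} C.~Christof, C.~Clason, C.~Meyer and S.~Walther, \emph{Optimal control of a non-smooth semilinear elliptic equation}, Math. Control Relat. Fields 8 (2018), 247--276.
\bibitem{CW} C.~Christof and G.~Wachsmuth, \emph{Semismoothness for solution operators of obstacle-type variational inequalities with applications in optimal control}, arXiv:2112.12018.
\bibitem{CM} D.~Cioranescu and F.~Murat, \emph{A strange term coming from nowhere}, in: Topics in the Mathematical Modelling of Composite Materials, Birkh\"auser, 1997, 45--93.
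\bibitem{DG} G.~Dal Maso and A.~Garroni, \emph{New results on the asymptotic behavior of Dirichlet problems in perforated domains}, Math. Models Methods Appl. Sci. 4 (1994), 373--407.
\bibitem{DM} G.~Dal Maso and U.~Mosco, \emph{Wiener's criterion and $\Gamma$-convergence}, Appl. Math. Optim. 15 (1987), 15--63.
\bibitem{Ek} I.~Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. 47 (1974), 324--353.
\bibitem{Li} J.~Lindenstrauss, \emph{A short proof of Liapounoff's convexity theorem}, J. Math. Mech. 15 (1966), 971--972.
\bibitem{Ph} R.~R.~Phelps, \emph{Lectures on Choquet's Theorem}, 2nd ed., Springer, 2001.
\bibitem{RW} A.-T.~Rauls and G.~Wachsmuth, \emph{Generalized derivatives for the solution operator of the obstacle problem}, Set-Valued Var. Anal. 28 (2020), 259--285; arXiv:1806.05052.
\bibitem{Ro} J.-F.~Rodrigues, \emph{Obstacle Problems in Mathematical Physics}, North-Holland, 1987.
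\bibitem{SW} A.~Schiela and D.~Wachsmuth, \emph{Convergence analysis of smoothing methods for optimal control of stationary variational inequalities with control constraints}, ESAIM Math. Model. Numer. Anal. 47 (2013), 771--787.
\end{thebibliography}

\end{document}
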